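\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\stage}[1]{\smallskip\noindent{\bf #1}}

\title{Asked and unasked pairs in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A seeker tests a graph property by asking, for one pair of vertices at a time, whether the pair is an edge. Csern\'ak and Soukup proved that on an infinite vertex set she can test ``{\em all degrees are at least $n$}'' and ``{\em all components have at least $m$ vertices}'' with some pair left unasked.

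We determine how much she can leave. On an uncountable set of size $\kappa$ she can leave a complete graph of size $\kappa$. On a countable set she can leave a copy of a given countable graph iff that graph does not contain the $\aleph_0$-regular tree. We also extend their theorem to every host graph with two adjacent vertices of infinite degree.

We then settle their infinite version of the Aanderaa--Rosenberg conjecture. As stated it is false, since some non-trivial monotone property on $\omega$ can be tested by asking only the edges of a forest. However, for {\em every} non-trivial monotone property on $\omega$ the seeker can be forced to ask a copy of the $\aleph_0$-regular tree, and hence of every countable forest.
\end{abstract}

\maketitle

\section{Introduction}

Two players, Alice and Bob, are given a vertex set $V$ and a graph property $R$. Alice names pairs of vertices one at a time, and Bob tells her whether the pair is an edge. They stop when the answers determine whether the graph has $R$. The property is {\em elusive} if Alice has no strategy that always leaves a pair unasked.

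For finite $V$ the problem goes back to Rosenberg \cite{Ro}. Some properties, such as being a scorpion graph, need only $O(|V|)$ questions \cite{BBL}, but Rivest and Vuillemin \cite{RV} showed that every non-trivial monotone property needs $\Omega(|V|^2)$. The Aanderaa--Karp--Rosenberg conjecture says that all such properties are elusive. Kahn, Saks and Sturtevant \cite{KSS} proved this when $|V|$ is a prime power.

Csern\'ak and Soukup \cite{CS} allowed $V$ to be infinite and the game to be transfinite. For natural numbers $n\ge1$ and $m\ge2$ they considered the properties
\begin{enumerate}
\item[$(D_n)$] ``{\em all degrees are at least $n$}'',
\item[$(C_m)$] ``{\em all components have at least $m$ vertices}''.
\end{enumerate}
Their main result \cite[Theorem 3.8]{CS} is that these are not elusive on infinite sets. It also holds when the questions are confined to a host graph that they call braided. Their strategy guarantees one unasked pair. In the other direction, they showed that on $\omega$ Bob can make Alice ask all the pairs of an infinite set, and they asked whether he can do so for every non-trivial monotone property \cite[Theorem 4.12 and Problem 4.4]{CS}.

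Elekes, K\'atay and Kocsis \cite{EKK} studied the game of length $\omega$ on a countable set. Among other results, they proved that Alice still wins it for $D_1=C_2$. They also proved that connectedness is elusive on $\omega$, even in the transfinite game.

In Section \ref{sc:save} we prove the sharp form of the theorem of Csern\'ak and Soukup. Let $T_\omega$ be the tree in which every degree is $\aleph_0$. For both $D_n$ and $C_m$ we show the following (see Theorem \ref{tm:save}):
\begin{enumerate}[(i)]
\item on an uncountable cardinal $\kappa$, Alice can leave a copy of $K_\kappa$ unasked;
\item on $\omega$, she can leave a copy of a countable graph $X$ unasked iff $X$ does not contain $T_\omega$.
\end{enumerate}
We also replace ``braided'' by the existence of a single edge whose endpoints have infinite degree (see Theorem \ref{tm:host}). Next we show that the result of \cite{EKK} on $D_1$ extends to every $C_m$, but to no $D_n$ with $n\ge2$ (see Theorem \ref{tm:omega}). Finally, connectedness is not elusive on uncountable sets (see Theorem \ref{tm:conn}).

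In Section \ref{sc:AR} we turn to arbitrary monotone properties on $\omega$. The answer to \cite[Problem 4.4]{CS} is negative, because one such property can be tested by asking a forest (see Theorem \ref{tm:forest}). Nevertheless, an infinite analogue of the Rivest--Vuillemin theorem holds: for every non-trivial monotone property Bob can make Alice ask a copy of $T_\omega$ (see Theorem \ref{tm:AR}). So the graphs that Alice can always be made to ask are exactly the countable forests. We do not know the corresponding result for uncountable vertex sets.

\section{Definitions and notation}

We follow the terminology of \cite{CS}. A graph property is an isomorphism-invariant class of graphs. It is {\em monotone} if it is preserved by adding edges. It is {\em non-trivial} on $V$ if it holds for the complete graph and fails for the edgeless graph on $V$. We write $[A,B]=\{\{a,b\}:a\in A,\ b\in B,\ a\ne b\}$. When the vertex set is clear, we identify a graph with its edge set. Copies of a graph need not be induced.

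\begin{definition}
Let $H=\langle V,E^*\rangle$ be a graph and $R$ a monotone property. A {\em position} is a triple $G=\langle V,E,N\rangle$, where $E$ and $N$ are disjoint subsets of $E^*$, the {\em edges} and the {\em nonedges}. The pairs in $P=E\cup N$ are {\em determined}, and those in $U=E^*\setminus P$ are {\em undetermined}. Put $\min G=\langle V,E\rangle$ and $\max G=\langle V,E\cup U\rangle$.

The game starts with $E=N=\emptyset$. In each turn Alice asks a pair from $U$, and Bob puts it into $E$ (``yes'') or into $N$ (``no''). At limit turns we take unions. The game ends when $\min G$ has $R$ or $\max G$ fails $R$. The property is {\em elusive in $H$} if Alice has no strategy ensuring $U\ne\emptyset$ at the end.
\end{definition}

Unless $H$ is mentioned, it is the complete graph on $V$. The letters $G,E,P,U$ in the description of a strategy refer to the current position.

\begin{definition}
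Let $X$ be a graph. Alice {\em can save} $X$ if she has a strategy ensuring that $U$ contains a copy of $X$ at the end. Bob {\em can force} $X$ if he has a strategy ensuring that $P$ contains a copy of $X$ at the end.
\end{definition}

We call a graph {\em thin} if it does not contain $T_\omega$.

\begin{lemma}\label{lm:thin}
The following are equivalent for a graph $X$:
\begin{enumerate}[(1)]
\item $X$ is thin;
\item every non-empty subgraph of $X$ has a vertex of finite degree;
\item $V(X)$ has a well-ordering in which each vertex has only finitely many later neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-empty graph with all degrees infinite contains $T_\omega$, by a greedy embedding. So (1) implies (2). Given (2), repeatedly remove a vertex that has finite degree in what remains. The order of removal witnesses (3). Given (3), the first vertex of any non-empty subgraph has finite degree in it, so (1) holds.
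\end{proof}

By (2), an infinite thin graph has infinitely many vertices of finite degree. By Ramsey's theorem, every infinite set of its vertices contains an infinite independent set.

\section{Non-elusive properties and the unasked pairs}\label{sc:save}

In this section $R$ is $D_n$ or $C_m$, except in Theorem \ref{tm:conn}. The following notions correspond to the functions $w$ and $W$ of \cite{CS}. They are computed in $\min G$.

If $R=D_n$, put $\nu=n$, and let the {\em level} of $v$ be the minimum of $\nu$ and the degree of $v$. If $R=C_m$, put $\nu=m-1$, and let the level of $v$ be the minimum of $\nu$ and the number of other vertices in its component. A vertex of level $\nu$ is {\em saturated}, so $R$ says that all vertices are saturated. The {\em cell} of an unsaturated vertex $v$ is $\{v\}$ if $R=D_n$, and the component of $v$ if $R=C_m$. A pair {\em leaves} a set if exactly one of its endpoints is in the set.

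The cells are finite and partition the unsaturated vertices. We use the following facts freely.
\begin{enumerate}[(L1)]
\item Levels never decrease. A saturated vertex is saturated already by finitely many of the edges. A vertex of infinite degree is saturated.
\item New edges raise the level of an unsaturated vertex iff one of them leaves its cell.
\end{enumerate}
By (L2), if no undetermined pair leaves some cell, then $\max G$ fails $R$. Also, {\em Alice never needs to ask a pair of saturated vertices}: once all other pairs are determined, the levels in $\min G$ and $\max G$ agree.

Suppose that $U$ is countable and is enumerated in type at most $\omega$. To {\em search at $v$} means to keep asking the first undetermined pair that leaves the current cell of $v$, until $v$ is saturated. The cell changes only finitely often. So either the search {\em succeeds} after finitely many questions, or it {\em fails}: after at most $\omega$ questions no undetermined pair leaves the cell, and $\max G$ fails $R$.

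\begin{theorem}\label{tm:host}
If a graph $H$ has two adjacent vertices of infinite degree, then $D_n$ and $C_m$ are not elusive in $H$.
\end{theorem}

In the infinite braided graphs of \cite{CS} all degrees are infinite, so this contains \cite[Theorem 3.8]{CS}. Adjacency cannot be dropped: by always saying yes, Bob wins for $D_n$ in $K_{n,\kappa}$ and for $C_m$ in $K_{1,\kappa}$.

\begin{proof}
Let $e=\{a,b\}$ join two vertices of infinite degree. Choose disjoint countably infinite sets $A$ and $B$ of neighbours of $a$ and $b$, respectively, avoiding $a$ and $b$. Alice first asks every edge of $H$ except $e$ and those in $[\{a\},A]\cup[\{b\},B]$.

\stage{A winning situation.} Suppose that $e$ and infinitely many pairs in $[\{b\},B]$ are undetermined, and that infinitely many undetermined pairs join $a$ to saturated vertices. We show that Alice can win. The same then holds with the roles of $a$ and $b$ exchanged.

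She searches at $a$, pretending that $e$ is an edge. If the search fails, then $\max G$ fails $R$ while $e$ is undetermined. Otherwise, after finitely many questions, $a$ is saturated with respect to $E\cup\{e\}$. Now she asks $e$ and makes a genuine search at $a$. If it succeeds, some undetermined pair joins two saturated vertices, and she wins.

If it fails, the final cell of $a$ does not contain $b$. Indeed, otherwise $R=C_m$ and $e$ would not affect the component of $a$, so $a$ would be saturated. Hence only finitely many further pairs of $[\{b\},B]$ were asked, and again she wins.

\stage{The remaining case.} We may now assume that $A\cup B$ contains only finitely many saturated vertices. Choose pairwise distinct cells $A_i$, $B_i$ $(i<\omega)$ that avoid $a$ and $b$, such that $A_i$ meets $A$ and $B_i$ meets $B$. Alice asks the undetermined pairs from $b$ to $\bigcup_i A_i$ and from $a$ to $\bigcup_i B_i$. There are such pairs only if $R=C_m$.

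If infinitely many $A_i$ receive an edge from $b$, then their vertices become saturated, and we are in the winning situation. The same applies to the $B_i$. Otherwise, for all but finitely many $i$, the set $A_i$ is still a cell and all undetermined pairs leaving it end in $a$, and likewise for $B_i$ and $b$. Alice asks all the remaining pairs except $e$. Either one of these cells receives no edge, so that $\max G$ fails $R$, or both $a$ and $b$ have infinite degree and are saturated. In neither case does she need to ask $e$.
\end{proof}

On complete graphs we can say exactly what Alice can save.

\begin{theorem}\label{tm:save}
Let $R$ be $D_n$ for some $n\ge1$, or $C_m$ for some $m\ge2$.
\begin{enumerate}[(1)]
\item On an uncountable cardinal $\kappa$, Alice can save $K_\kappa$.
\item On $\omega$, Alice can save a countable graph $X$ iff $X$ is thin. Moreover, Bob has a strategy which makes the final $U$ thin.
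\end{enumerate}
\end{theorem}

Thus on $\omega$ Bob can ensure that {\em every} infinite set contains an infinite set all of whose pairs are asked. This strengthens \cite[Theorem 4.12]{CS}.

The proof needs two lemmas. The first provides Alice's strategy in both parts.

\begin{lemma}\label{lm:seq}
Let $\kappa$ be an infinite cardinal and $\gamma$ an ordinal with $|\gamma|\le\kappa$. On the vertex set $\kappa$, Alice can play so that either she saves $K_\kappa$, or she constructs a sequence $\langle c_\alpha:\alpha<\gamma\rangle$ of distinct saturated vertices with the following property.

After constructing $\langle c_\beta:\beta<\alpha\rangle$ she may choose any well-ordering $<_\alpha$ of $\alpha$, and the set $\{\beta<\alpha:\{c_\beta,c_\alpha\}\in P\}$ will be empty or bounded above in $<_\alpha$ by some element of $\alpha$. No pair of terms is asked after both have been chosen.
\end{lemma}

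\begin{proof}
Alice plays in rounds $s=0,1,\dots,\nu$. At the beginning of round $s$ she has a set $Z$ of $\kappa$ vertices of level at least $s$, with $[Z]^2\subset U$. For $s=0$ take $Z=\kappa$. If $s=\nu$, these vertices are saturated and she saves $K_\kappa$.

Let $s<\nu$. She partitions $Z$ into sets $Y_\alpha$ $(\alpha\le\gamma)$ of size $\kappa$ so that no cell meets two of them. This is possible because the cells are finite. She then tries to construct the sequence, choosing $c_\alpha$ in step $\alpha$. Write $Z_\alpha=\bigcup_{\alpha\le\beta\le\gamma}Y_\beta$ and $L_\alpha=\{c_\beta:\beta<\alpha\}$. Before step $\alpha$ we will have
\begin{equation}\label{eq:inv}
[Z_\alpha]^2\cup[Z_\alpha\setminus L_\alpha,L_\alpha]\subset U .
\end{equation}
No pair inside $Y_\gamma$ will be asked in this round. So if the game ends during the round, she has saved $K_\kappa$. We may therefore assume that $\max G$ has $R$ throughout.

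Consider step $\alpha$. If $Z_\alpha$ contains $\kappa$ vertices of level greater than $s$, she abandons the sequence and starts round $s+1$ with these vertices. Otherwise $Y=Y_\alpha\setminus L_\alpha$ has size $\kappa$, since the vertices of $L_\alpha$ are saturated. Put $Z'=Z_{\alpha+1}\setminus L_\alpha$.

\stage{Stage 1.} {\em Alice asks all the undetermined pairs that are not contained in $L_\alpha\cup Z_\alpha$, and all the pairs in $[Y]^2$.}

\stage{Stage 2.} {\em She takes the vertices $y\in Y$ one after another. As long as the current $y$ is unsaturated, she asks the pairs $\{y,c_\beta\}$, $\beta<\alpha$, in the order $<_\alpha$. As soon as the current $y$ is saturated, she puts $c_\alpha=y$ and ends the step.}

By (L1), a vertex does not first become saturated at a limit turn. So a vertex chosen in this way has the required boundedness property.

Suppose that no vertex is chosen. Then all of $Y$ is unsaturated at the end of the stage. Indeed, for $D_n$ the level of $y$ changes only while $y$ is the current vertex, and for $C_m$ any yes would have saturated the current vertex. Let $\mc B$ be the family of cells that now meet $Y$, so $|\mc B|=\kappa$. Every undetermined pair is now contained in $L_\alpha$ or has an endpoint in $Z'$.

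\stage{Stage 3.} {\em Alice asks all the pairs in $[Y,Z']$.}

To each $B\in\mc B$ we assign a vertex $z_B\in Z'$ whose level is greater than $s$ after this stage. If $B$ meets $Z'$, take $z_B\in B\cap Z'$. Its cell now meets $Y_\alpha$, which it did not at the beginning of the round, so its level has increased.

Suppose that $B\cap Z'=\emptyset$. Since $\max G$ still has $R$, some pair leaving $B$ was undetermined after Stage 2 and is not a nonedge after Stage 3. This pair lies in $[Y,Z']$, so it is a new edge. Let $z_B$ be its endpoint in $Z'$. Either $z_B$ was saturated already, or the new edge leaves its cell and raises its level.

If some $z\in Z'$ is assigned to infinitely many cells, then it has infinite degree and so is saturated. Alice puts $c_\alpha=z$. No pair in $[\{z\},L_\alpha]$ has been asked. Otherwise $Z'$ contains $\kappa$ vertices of level greater than $s$, and she starts round $s+1$ with them.

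\smallskip
Every pair asked in step $\alpha$ has an endpoint outside $L_\alpha\cup Z_{\alpha+1}$. If $c_\alpha$ is chosen in Stage 2, then no pair in $[\{c_\alpha\},Z']$ has been asked, and if it is chosen in Stage 3, then $c_\alpha\in Z'$. So \eqref{eq:inv} is preserved, and it clearly persists at limit steps. Since there are only finitely many rounds, the lemma follows.
\end{proof}

\begin{lemma}\label{lm:order}
Every countable thin graph has a well-ordering in which each vertex has only finitely many later neighbours and there is no infinite increasing path.
\end{lemma}

\begin{proof}
We use induction on the order type $\tau$ of a well-ordering given by Lemma \ref{lm:thin}(3). The case $\tau=0$ is trivial. If there is a last vertex, keep it last and reorder the others by induction.

If $\tau$ is a limit, cut the order into consecutive intervals $B_0,B_1,\dots$ of smaller order type, and reorder each of them by induction. Each vertex still has finitely many later neighbours, and now every infinite increasing path meets infinitely many intervals. By K\"onig's lemma, only finitely many vertices of a given interval can be reached from a given vertex by increasing paths.

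Enumerate the vertices as $v_0,v_1,\dots$. We define sets $W_0\subsetneq W_1\subsetneq\cdots$, each the union of a finite initial run of the intervals, and finite sets $S_k$. Let $W_k$ contain $v_k$, the sets $S_j$ for $j<k$, and the later neighbours of their vertices. Let $S_k$ consist of the vertices at which increasing paths from $v_k$ first leave $W_k$. Then $S_k$ is finite, and it meets every infinite increasing path starting at $v_k$.

The sets $S_k$ are disjoint, and no edge joins two of them. Each interval meets only finitely many of them, so every vertex has finitely many neighbours in $S=\bigcup_kS_k$. Move $S$ to the end of the order. Each vertex still has finitely many later neighbours. An infinite increasing path in the new order cannot enter $S$, as it would then stay in one $S_k$. It cannot avoid $S$ either, as it would then be increasing in the previous order.
\end{proof}

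\begin{proof}[Proof of Theorem \ref{tm:save}]
Alice applies Lemma \ref{lm:seq}. We may assume that she constructs the sequence. She can then finish the game without asking any further pair of its terms.

\stage{Case 1.} $\kappa$ is regular and uncountable.

Take $\gamma=\kappa$, and let $<_\alpha$ be the usual order. For each non-zero limit $\alpha$ there is $f(\alpha)<\alpha$ such that $\{c_\beta,c_\alpha\}\in U$ whenever $f(\alpha)<\beta<\alpha$. By Fodor's lemma, $f$ is constant on a stationary set $S$. No pair inside $\{c_\alpha:\alpha\in S\}$ is asked.

\stage{Case 2.} $\kappa$ is singular.

Take $\gamma=\kappa$, $\mu=\cf\kappa$ and $\theta=\mu^+$. Choose regular cardinals $\kappa_i>\theta$ $(i<\mu)$, cofinal in $\kappa$, such that $\kappa_i>\delta_i=\sup_{j<i}\kappa_j$. Put $I_i=[\delta_i,\kappa_i)$. After the steps in $I_i$, Alice will choose a set $S_i\subset I_i$ of size $\kappa_i$ and split it into sets $S_i^t$ $(t<\theta)$ of size $\kappa_i$.

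Let $\alpha\in I_i$, $\alpha>\delta_i$ and $\cf\alpha=\theta$. Fix an increasing sequence $\langle\alpha_t:t<\theta\rangle$ cofinal in $\alpha$. Give each $\beta<\alpha$ an {\em index} as follows. If $\beta\in S_j^t$ with $j<i$, the index is $t$. If $\beta\in I_i$, it is the least $t$ with $\beta<\alpha_t$. Otherwise it is $0$. Alice chooses $<_\alpha$ so that the index is non-decreasing. Then there is $t(\alpha)<\theta$ such that $\{c_\beta,c_\alpha\}\in U$ for every $\beta<\alpha$ of index greater than $t(\alpha)$. For other $\alpha$ the order $<_\alpha$ is arbitrary.

By Fodor's lemma there is a stationary set $S_i\subset I_i$ of such ordinals on which $t(\alpha)$ and $\alpha_{t(\alpha)}$ have constant values $t_i$ and $\eta_i$. If $\beta<\alpha$ are in $S_i$, then $\beta>\eta_i=\alpha_{t_i}$, so the index of $\beta$ exceeds $t_i$. Finally, choose $t<\theta$ above all the $t_i$. The vertices $c_\alpha$ with $\alpha\in\bigcup_{i<\mu}S_i^t$ form a set of size $\kappa$ in which no pair is asked. This proves (1).

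\stage{Case 3.} $\kappa=\omega$ and $X$ is thin.

By Lemma \ref{lm:order} we may assume that $V(X)$ is a countable ordinal $\lambda$, ordered as in that lemma. Take $\gamma=\omega\cdot\lambda$, and let each $<_\alpha$ have type at most $\omega$. Then each $c_\alpha$ forms a determined pair with only finitely many earlier terms.

By K\"onig's lemma, only finitely many vertices of $X$ can be reached from a given one by increasing paths. So $V(X)$ has an enumeration of type at most $\omega$ in which every vertex comes after all its greater neighbours. Following this enumeration, map $\xi\in V(X)$ to some $c_{\omega\cdot\xi+k}$, $k<\omega$, that forms undetermined pairs with the images of the greater neighbours of $\xi$. Only finitely many values of $k$ are excluded. This embeds $X$ into $U$.

\stage{Bob's strategy on $\omega$.} It remains to show that Bob can make $U$ thin. We refine the strategy from \cite[Theorem 4.12]{CS}, in which he says yes to the last few pairs joining a vertex to smaller ones.

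Put $k=n$ and $r=n+1$ if $R=D_n$, and put $k=1$ and $r=m$ if $R=C_m$. The vertices below $r$ are {\em attached} from the start, and Bob says yes to all pairs among them. A vertex $v\ge r$ becomes attached when it receives its $k$th edge to a smaller vertex. Let $a(v)$ be the number of attached $u<v$ such that $\{u,v\}$ is not a nonedge. If Alice asks $\{u,v\}$ with $u<v$ and $v\ge r$, Bob says yes iff $u$ is attached and $a(v)=k$.

Then $a(v)\ge k$ for all $v\ge r$ at all times, including limit turns, since $a(v)$ changes only finitely often. So $\max G$ always has $R$, and hence $\min G$ has $R$ at the end. An unattached vertex has no edge to a larger vertex and fewer than $k$ edges to smaller ones. So at the end every vertex is attached.

When $v\ge r$ becomes attached, all pairs joining it to smaller attached vertices are determined. So if $u<v$, $v\ge r$ and $\{u,v\}$ is never asked, then $u$ is attached after $v$. Well-order the vertices by the time of their attachment. Every later $U$-neighbour of a vertex $v$ is smaller than $\max(v,r)$. By Lemma \ref{lm:thin}, $U$ is thin.
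\end{proof}

The strategies of Alice given above may take more than $\omega$ turns. In the game of \cite{EKK} she asks exactly $\omega$ pairs from $[\omega]^2$, and she wins if the answers decide $R$ and some pair is unasked. If she has no winning strategy, $R$ is called {\em $\infty$-elusive}.

\begin{theorem}\label{tm:omega}
\begin{enumerate}[(1)]
\item For $n\ge2$ the property $D_n$ is $\infty$-elusive, and Bob has a winning strategy.
\item For $m\ge2$ the property $C_m$ is not $\infty$-elusive.
\end{enumerate}
\end{theorem}

The case $m=2$ is due to \cite{EKK}. That paper also constructs a property which is $\infty$-elusive but not elusive. By (1), $D_2$ is a natural example of this.

\begin{proof}
(1) Bob builds a graph $M$ and says yes exactly to its edges. Call $v$ {\em closed} if every pair $\{u,v\}$ with $u<v$ is determined or in $M$. Before turn $t$, he joins each $v\le t$ in $M$ to new vertices until its degree in $M$ is $n$ if $v$ is closed, and $n-1$ otherwise. A {\em new} vertex is one greater than $t$ that has not yet occurred in $M$ or in a question. It receives one edge, and $1\le n-1$, so no vertex exceeds its prescribed degree.

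After $\omega$ turns, $M$ contains no nonedge. The closed vertices have degree $n$ in $M$. The others have degree $n-1$ in $M$ and lie on an undetermined pair outside $M$. So $\max G$ has $D_n$. If $\min G$ has $D_n$ too, then $E=M$ and every vertex is closed, so $U=\emptyset$.

(2) Alice wins if, after finitely many turns, an undetermined pair joins two saturated vertices. She begins with a search at a vertex $p$. If it fails, she wins. Otherwise she picks vertices $q_1,\dots,q_m$ that have not occurred in any question. Let $F$ denote the union of their current components, and $D$ the current component of $q_1$. She now plays in rounds and keeps a saturated vertex $x$, initially $p$, such that:
\begin{enumerate}[(a)]
\item $\{q_1,x\}\in U$, and $\{q_j,p\}\in U$ whenever $q_j\notin D$;
\item between rounds, each unsaturated $y\notin F$ is isolated and $\{y,q_1\}\in U$.
\end{enumerate}
If some $q_j$ becomes saturated, she wins by (a). So we may assume that $|D|<m$ and $|F|<m^2$ throughout.

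In a round she grows the component $A$ of the least unsaturated vertex outside $F$. Let $y$ be the vertex that entered $A$ last. If $|A|<m$, she asks the undetermined pairs from $y$ to the saturated vertices, then those from $y$ to $F$, and then all the other undetermined pairs leaving $A$, in type $\omega$. She stops at the first yes. If no yes comes, she wins. If the yes adds an isolated vertex outside $F$ to $A$, she repeats the procedure with this vertex.

In finitely many turns, either $A$ is absorbed by $F$, or $A$ becomes saturated at a moment when its last vertex $y$ still has $\{y,q_1\}\in U$. In the second case she puts $x=y$. She ends the round by asking all the undetermined pairs from $D$ to $F\setminus D$ and to the saturated vertices, except $\{q_1,x\}$. Conditions (a) and (b) are preserved.

Suppose that there are infinitely many rounds. The sets $F$ and $D$ stabilize, so $x$ changes infinitely often, and every vertex outside $F$ is eventually saturated. Hence every pair leaving $D$ is eventually asked, and $\max G$ fails $C_m$. Since $|D|<m$, some $q_j$ is outside $D$, and $\{q_j,p\}$ is never asked.
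\end{proof}

Together with the result of \cite{EKK} for $\omega$, the next theorem answers Problem (1)(iv) in \cite[Section 3]{CS} for all infinite vertex sets.

\begin{theorem}\label{tm:conn}
Connectedness is not elusive on any uncountable set $V$.
\end{theorem}

\begin{proof}
Fix $Y\subset V$ of size $\omega_1$. Starting from one vertex, Alice grows a connected set $A$ in $\omega$ stages. In each stage she asks the undetermined pairs from $A$ to $V\setminus(A\cup Y)$, and then those from $A$ to $Y\setminus A$ in type $\omega_1$. She stops at the first yes, which adds a vertex to $A$. If no yes comes, $\max G$ is disconnected and she wins.

Otherwise $A$ becomes infinite, and only countably many vertices of $Y$ have occurred in questions. Let $y,y'$ be two other vertices of $Y$. She asks all undetermined pairs except $\{y,y'\}$ and those in $[A,\{y,y'\}]$. Then she asks the pairs in $[A,\{y,y'\}]$ in type $\omega$, until $y$ or $y'$ is in the component of $A$. If this happens, it happens after finitely many of these questions. Then some undetermined pair lies inside a component, and she need not ask it. If it never happens, $\max G$ is disconnected while $\{y,y'\}\in U$.
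\end{proof}

\section{An infinite Aanderaa--Rosenberg theorem}\label{sc:AR}

In this section the vertex set of the game is $\omega$, and properties are classes of countably infinite graphs. Problem 4.4 of \cite{CS} asks whether, for every non-trivial monotone property, each strategy of Alice asks all the pairs of some infinite set in some play. The answer is no.

\begin{theorem}\label{tm:forest}
Alice can test the property ``{\em all degrees are infinite}'' in at most $\omega$ turns so that $P$ is a forest.
\end{theorem}

\begin{proof}
Let $v_0,v_1,\dots$ list every vertex infinitely often. In stage $i$, Alice takes $t$ greater than $v_i$ and than all the vertices used so far. She asks $\{v_i,t\},\{v_i,t+1\},\dots$ until Bob says yes. If a stage never ends, then $v_i$ has finite degree in $\max G$. If all stages end, then all degrees are infinite in $\min G$. Each vertex is the larger endpoint of at most one asked pair, so $P$ has no cycle.
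\end{proof}

The main result of this section says that Alice can never do better.

\begin{theorem}\label{tm:AR}
For every non-trivial monotone graph property on $\omega$, Bob can force $T_\omega$.
\end{theorem}

Since $T_\omega$ contains every countable forest, the two theorems give the following.

\begin{corollary}
Bob can force a graph $X$ for every non-trivial monotone property on $\omega$ iff $X$ is a countable forest.
\end{corollary}

Monotonicity is needed here, as in the finite case. By \cite[Theorem 4.7]{CS}, Alice can test for a scorpion graph so that at most four vertices have infinite degree in $P$.

The proof of Theorem \ref{tm:AR} has two parts. We reduce an arbitrary counterexample to one that contains a specific graph $\omega\cdot J_d$, and we give Bob a strategy for that situation.

Write $X\preceq Y$ if $X$ is isomorphic to a spanning subgraph of $Y$. Write $\ov X$ for the complement, $X+Y$ for the disjoint union, and $r\cdot X$ for the union of $r$ disjoint copies. Let $K=K_\omega$. Let $J_d$ be obtained from $K$ by adding a vertex joined to exactly $d$ of its vertices, so $J_d\preceq K$. A set of vertices is {\em dominating} if every vertex outside it has a neighbour in it. Let $\Gamma$ be the Rado graph. We need only that $\Gamma$ is self-complementary and has no finite dominating set \cite{Ca}.

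\begin{lemma}\label{lm:tail}
Let $Q$ be a thin graph, and let $T_0\supset T_1\supset\cdots$ be infinite sets of vertices with empty intersection. Then for all large $k$ the induced subgraph $Q[T_k]$ has no finite dominating set.
\end{lemma}

\begin{proof}
Otherwise we can choose $k_0<k_1<\cdots$ and finite dominating sets $F_i$ of $Q[T_{k_i}]$ such that $F_i\cap T_{k_{i+1}}=\emptyset$. Fix a well-ordering as in Lemma \ref{lm:thin}(3), and let $x_i$ be the last element of $F_i$. Choose $i$ so that $x_i$ is as early as possible. For every $j>i$, the vertex $x_j$ is later than all of $F_i$ and has a neighbour in $F_i$. So some vertex of $F_i$ has infinitely many later neighbours, a contradiction.
\end{proof}

The case $F=\emptyset$ of the next lemma is a standard back-and-forth argument for spanning subgraphs of the Rado graph, see \cite{Ca}.

\begin{lemma}\label{lm:embed}
Let $L$ and $H$ be countably infinite graphs, where $L$ has no finite dominating set. Let $F\subset V(H)$ be finite, and suppose that every finite subset of $V(H)\setminus F$ has infinitely many common neighbours in $H$. If $F=\emptyset$, or if $L$ is thin and $F$ lies in an infinite clique of $H$, then $L\preceq H$.
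\end{lemma}

\begin{proof}
Choose a set $D$ of $|F|$ vertices of finite degree in $L$. Map $D$ onto $F$, and map the other neighbours of $D$ injectively into the rest of the clique. If $F=\emptyset$, start with the empty map. We extend this finite edge-preserving injection by alternating two steps.

The first unmapped vertex of $L$ has no neighbour in $D$. So the images of its mapped neighbours avoid $F$, and we map it to an unused common neighbour of these images. The first unused vertex of $H$ becomes the image of an unmapped vertex of $L$ with no mapped neighbour. Such a vertex exists because the domain is not dominating. In the limit we get an edge-preserving bijection.
\end{proof}

In particular, if a countably infinite graph $Q$ has no finite dominating set, then
\begin{equation}\label{eq:rado}
\Gamma\preceq\ov Q .
\end{equation}

Next we give Bob's strategy. Its bookkeeping is borrowed from the movable marker constructions of recursion theory, see \cite{So}.

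\begin{lemma}\label{lm:marker}
For each $d\ge1$, Bob has a strategy such that in every position $G$ in which $P$ is thin, $\min G$ has infinitely many isolated vertices and $\omega\cdot J_d\preceq\max G$.
\end{lemma}

\begin{proof}
Once $P$ is not thin, Bob plays arbitrarily. Until then he maintains the following objects:
\begin{itemize}
\item a growing set $M$ of pairs, and he says yes exactly to the pairs in $M$;
\item a growing family of disjoint infinite sets called {\em cores}, the vertices outside them being called {\em satellites};
\item for each satellite $v$, a core $C(v)$ and a $d$-element set $Z(v)\not\ni v$, its {\em anchor};
\item a shrinking infinite set $S$ of satellites.
\end{itemize}
They will satisfy these conditions.
\begin{enumerate}[(B1)]
\item $M$ contains no nonedge, no pair in $M$ meets $S$, and $[C]^2\subset M$ for every core $C$.
\item $[Z(v)\cup C(v)]^2\subset M$, and $Z(v)$ is either a subset of $C(v)$ or a set of satellites. Distinct satellites have distinct cores and disjoint anchors.
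\item $[\{v\},Z(v)]$ is contained in $U$ if $v\in S$, and in $M$ if $v$ is any other satellite.
\end{enumerate}

These conditions imply the lemma. The vertices of $S$ are isolated in $\min G$. For each satellite $v$, take the set $Z(v)\cup C(v)$, and add $v$ to it unless $v$ belongs to an anchor. Together with the cores not assigned to any satellite, these sets partition $\omega$ into infinitely many parts. On each part $\max G$ has a spanning copy of $J_d$.

At the start, Bob partitions $\omega$ into an infinite set $S$ and infinite sets $C(v)$ for $v\in S$. He picks $Z(v)\subset C(v)$ and lets $M=\bigcup_{v\in S}[C(v)]^2$. He also fixes a list $\langle A_k:k<\omega\rangle$ in which every $d$-element subset of $\omega$ occurs infinitely often.

Call a finite set $A\subset\omega\setminus S$ {\em open} if $[A,\{s\}]\subset U$ for infinitely many $s\in S$. If $A$ is open, then by Ramsey's theorem and the thinness of $P$ there is an infinite $C\subset S$ with $[C,A\cup C]\subset U$. We may assume that $S\setminus C$ is infinite and that $C$ avoids any prescribed finite set. To {\em build a core for $A$} means to remove such a set $C$ from $S$, declare it a core and put $[C]^2$ into $M$. Its vertices cease to be satellites and give up their cores and anchors.

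\stage{The strategy.} Bob changes his objects only when Alice asks a pair $\{h,z\}$ with $h\in S$ and $z\in Z(h)$. Suppose that exactly $i$ elements of $S$ are smaller than $h$. We call this an {\em event of rank $i$} with {\em holder} $h$. Bob takes two steps.

\begin{enumerate}[(1)]
\item He removes $h$ from $S$. If $\{h\}$ is open, he builds a core $C$ for it that avoids the first $i$ elements of $S$. He then puts $C(h)=C$ and chooses a new anchor $Z(h)\subset C$. If $\{h\}$ is not open, $h$ keeps its core and anchor and is called {\em stuck}. In either case he adds $[\{h\},Z(h)]$ to $M$ and then answers the question.
\item Let $s$ be the element of $S$ that now has exactly $i$ predecessors in $S$. Let $k$ be the number of earlier events of rank $i$, and let $A=A_k$. Suppose that
\begin{enumerate}[(a)]
\item $A$ consists of holders of events of rank $i$,
\item $A$ is disjoint from the anchors of all satellites other than $s$,
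\item $[A\cup\{s\}]^2\subset U$,
\item $A$ is open.
\end{enumerate}
Then he builds a core $C$ for $A$ that avoids the first $i+1$ elements of $S$, adds $[A\cup C]^2$ to $M$, and puts $C(s)=C$ and $Z(s)=A$. Otherwise he does nothing.
\end{enumerate}

These steps preserve (B1)--(B3). A holder remains a satellite forever and is never a holder again. An event of rank $i$ does not change the first $i$ elements of $S$, their cores or their anchors.

Let $\delta$ be a limit turn at which $P$ is thin. We show below that each rank has only finitely many events before $\delta$. It follows that for each $i$ the first $i$ elements of $S$, with their cores and anchors, are eventually constant before $\delta$. A vertex $v$ that stays in $S$ is always among its first $v+1$ elements. So all the objects have limits at $\delta$, the set $S$ remains infinite, and (B1)--(B3) still hold.

\stage{Each rank has finitely many events.} Suppose not, and let $i$ be the least rank with infinitely many events before $\delta$. By induction on $\delta$, these events form a sequence of type $\omega$ cofinal in $\delta$. Let $h_0,h_1,\dots$ be the holders of those that come after all the events of smaller rank. From now on, ``joined'' means joined by a pair that is determined at turn $\delta$.

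If a set $A$ is not open at some turn before $\delta$, then all but finitely many $h_j$ are joined to a vertex of $A$, because the later holders belong to $S$ at that turn. In particular, a stuck $h_j$ is joined to all but finitely many of the others. Since $P$ contains no infinite clique, only finitely many $h_j$ are stuck. Let $X$ be the set of those $h_j$ that do not belong to the anchor of a stuck $h_l$. Then $X$ contains all but finitely many $h_j$.

We claim that if $A\subset X$ has $d$ elements, no two of which are joined, then infinitely many $h_j$ are joined to a vertex of $A$. By the previous paragraph we may assume that $A$ is open at all late turns before $\delta$. Consider a late event of rank $i$ with $A_k=A$. Conditions (a) and (d) hold. An anchor meeting $A$ can only have been given in step (2) of an earlier event of rank $i$, and its recipient was some $h_j$. The event of that $h_j$ has taken place by now, and $h_j$ then gave up the anchor, since otherwise $A\not\subset X$. So (b) holds too.

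The vertex $s$ in step (2) is the next holder of rank $i$. If (c) fails, then $s$ is already joined to a vertex of $A$. If (c) holds, then $A$ becomes the anchor of $s$, and the next event of rank $i$ joins $s$ to a vertex of $A$. There are infinitely many such events, so the claim follows.

Fix a well-ordering as in Lemma \ref{lm:thin}(3) for $P$ at turn $\delta$. By Ramsey's theorem, every infinite subset of $X$ contains $d$ vertices no two of which are joined. Among all such $d$-element subsets of $X$, choose $A$ with the earliest possible last element $a$. By the claim, infinitely many vertices of $X$ are joined to a vertex of $A$. Only finitely many of them are later than $a$. So infinitely many vertices of $X$ are earlier than $a$, contradicting the choice of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:AR}]
Call a non-trivial monotone property {\em cheap} if Bob cannot force $T_\omega$ for it. Assume, for a contradiction, that a cheap property exists. In this proof $G$ denotes a graph rather than a position.

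If $R$ is cheap, then Bob does not succeed by answering according to a fixed graph $G$. So for every countably infinite graph $G$ there is a thin graph $Q$ on the same vertex set such that
\begin{equation}\label{eq:cert}
G\cap Q\in R\iff G\in R\iff G\cup\ov Q\in R .
\end{equation}
We call $Q$ a {\em certificate} for $G$.

We use two operations on properties. The {\em dual} of $R$ is $R^*=\{G:\ov G\notin R\}$. It is cheap if $R$ is, since Bob can exchange yes and no. As $\Gamma$ is self-complementary, exactly one of $R$ and $R^*$ contains $\Gamma$.

For a countable graph $X$, possibly finite or without vertices, let $R/X=\{G:X+G\in R\}$. If $R$ is cheap and $R/X$ is non-trivial, then $R/X$ is cheap. Otherwise Bob could split $\omega$ into a copy of $X$ and an infinite set $W$, use his strategy for $R/X$ inside $W$, and answer the other pairs according to the disjoint union. The game for $R$ cannot end before the game inside $W$ does.

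\begin{claim}\label{cl:iso}
A cheap property contains no graph with infinitely many isolated vertices.
\end{claim}

\begin{proof}
Let $Q$ be a certificate for the edgeless graph, so $\ov Q$ does not have the property. The graph $\ov Q$ has an infinite clique. Hence $G\preceq\ov Q$ for every $G$ with infinitely many isolated vertices.
\end{proof}

\begin{claim}\label{cl:stable}
There is a cheap property $R$ such that $X+K\in R$ implies $X+\Gamma\in R$ for every countable graph $X$.
\end{claim}

\begin{proof}
Suppose not. We define cheap properties $R_k$ containing $\Gamma$. Let $R_0$ be any such property. Given $R_k$, choose $X_k$ with $X_k+K\in R_k$ and $X_k+\Gamma\notin R_k$. Then $X_k$ has at least one vertex, and $R_k/X_k$ is non-trivial and does not contain $\Gamma$. Put $R_{k+1}=(R_k/X_k)^*$.

Take the vertex sets $V_k$ of the graphs $X_k$ to be disjoint, and let $T_k=\bigcup_{j\ge k}V_j$. Define a graph $G$ on $T_0$ as follows. For even $k$, put $X_k$ on $V_k$ and no edges between $V_k$ and $T_{k+1}$. For odd $k$, put $\ov{X_k}$ on $V_k$ and all edges between $V_k$ and $T_{k+1}$. For a graph $H$ on $T_k$, let $G_k(H)$ be obtained from $G$ by replacing $G[T_k]$ with $H$. By induction on $k$,
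\[
G_k(H)\in R_0\iff
\begin{cases}
H\in R_k&\text{if $k$ is even,}\\
\ov H\notin R_k&\text{if $k$ is odd.}
\end{cases}
\]

Let $Q$ be a certificate for $G$ with respect to $R_0$. By Lemma \ref{lm:tail} and \eqref{eq:rado}, we have $\ov{Q[T_k]}\in R_k$ for all large $k$. For large even $k$, the graph $G_k(\ov{Q[T_k]})$ is in $R_0$ and is contained in $G\cup\ov Q$, so $G\in R_0$. For large odd $k$, the graph $G_k(Q[T_k])$ is not in $R_0$ and contains $G\cap Q$, so $G\notin R_0$. This is a contradiction.
\end{proof}

Fix $R$ as in Claim \ref{cl:stable}, and let $\mc G$ be the class of countable graphs $X$ with $X+K\in R$. It contains the graph without vertices. If $X+Y\in\mc G$, then $X\in\mc G$, because $Y+K\preceq K$.

\begin{claim}\label{cl:add}
If $X\in\mc G$, then $X+K\in\mc G$, and $X+J_d\in\mc G$ for some $d<\omega$.
\end{claim}

\begin{proof}
The property $R'=R/X$ contains $\Gamma$ by Claim \ref{cl:stable}, and it is non-trivial by Claim \ref{cl:iso}. So it is cheap. Applying \eqref{eq:cert} to $\Gamma$, we get a thin spanning subgraph $L$ of $\Gamma$ with $L\in R'$. It has no finite dominating set.

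Let $G=K+K$, with cliques $A_0$ and $A_1$. Let $Q$ be a certificate for $G$ with respect to $R'$, and put $H=G\cup\ov Q$. Take a well-ordering for $Q$ as in Lemma \ref{lm:thin}(3). It consists of an initial segment $I$ of limit type followed by finitely many vertices. By symmetry we may assume that $A_1\cap I$ is cofinal in $I$. Put $F=A_0\setminus I$.

A finite subset of $A_0\cap I$ has infinitely many later vertices in $A_1$, and only finitely many of these have a $Q$-neighbour in it. Since $A_1$ is a clique, every finite set disjoint from $F$ has infinitely many common neighbours in $H$. Also, $F$ lies in the clique $A_0$. By Lemma \ref{lm:embed} we get $L\preceq H$, so $H\in R'$.

Now \eqref{eq:cert} gives $G\in R'$, that is, $X+K\in\mc G$. It also gives $G\cap Q\in R'$. The thin graph $Q[A_0]$ has a vertex of some finite degree $d$. Then $G\cap Q\preceq J_d+K$, so $X+J_d\in\mc G$.
\end{proof}

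\begin{claim}\label{cl:union}
Let $X_0,X_1,\dots$ be non-empty countable graphs such that $X_0+\dots+X_k\in\mc G$ for all $k$. Then their disjoint union $X$ belongs to both $R$ and $\mc G$.
\end{claim}

\begin{proof}
Let $Q$ be a certificate for $X$, and let $T_k=\bigcup_{j>k}V(X_j)$. By Lemma \ref{lm:tail} and \eqref{eq:rado}, for large $k$ we have
\[
X_0+\dots+X_k+\Gamma\preceq X\cup\ov Q .
\]
The graph on the left is in $R$ by Claim \ref{cl:stable}, so $X\in R$. By Claim \ref{cl:add}, the same argument applies to the sequence $K,X_0,X_1,\dots$. It gives $X+K\in R$.
\end{proof}

\begin{claim}\label{cl:J}
$\omega\cdot J_d\in R$ for some $d<\omega$.
\end{claim}

\begin{proof}
Suppose not. By Claim \ref{cl:union}, for each $d$ we have $r\cdot J_d\notin\mc G$ for all large $r$. So we can recursively choose $r_d<\omega$ to be maximal such that
\[
Y_d=r_0\cdot J_0+\dots+r_d\cdot J_d\in\mc G .
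\]
Let $Y$ be the disjoint union of all the graphs $r_d\cdot J_d$. Then $Y\in\mc G$. This is trivial if only finitely many $r_d$ are non-zero, and otherwise it follows from Claim \ref{cl:union}. By Claim \ref{cl:add}, $Y+J_d\in\mc G$ for some $d$. Then $Y_d+J_d\in\mc G$, contradicting the maximality of $r_d$.
\end{proof}

Fix $d$ as in Claim \ref{cl:J}. By Claim \ref{cl:iso} we have $d\ge1$. Let Bob follow the strategy of Lemma \ref{lm:marker}. As long as $P$ is thin, the graph $\langle\omega,E\rangle$ fails $R$ by Claim \ref{cl:iso}, while $\langle\omega,E\cup U\rangle$ has $R$ by Claim \ref{cl:J}. So the game cannot end while $P$ is thin. Thus Bob forces $T_\omega$, although $R$ is cheap. This contradiction proves the theorem.
\end{proof}

The proof of Theorem \ref{tm:AR} uses countability at several points, and Theorem \ref{tm:save} shows that uncountable vertex sets can behave differently.

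\begin{problem}
Let $\kappa$ be uncountable. Can Bob force $T_\omega$, or even the $\kappa$-regular tree, for every non-trivial monotone property on $\kappa$?
\end{problem}

\begin{problem}
For which monotone properties on $\omega$ can Bob force $K_\omega$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BBL}
M. R. Best, P. van Emde Boas and H. W. Lenstra, Jr., {\em A sharpened version of the Aanderaa--Rosenberg conjecture}, Report ZW 30/74, Mathematisch Centrum, Amsterdam, 1974.

\bibitem{Ca}
P. J. Cameron, {\em The random graph}, arXiv:1301.7544.

\bibitem{CS}
T. Csern\'ak and L. Soukup, {\em Elusive properties of infinite graphs}, arXiv:2112.14689. Statement numbers refer to the arXiv version.

\bibitem{EKK}
M. Elekes, T. K\'atay and A. Kocsis, {\em Elusive properties of countably infinite graphs}, arXiv:2503.11798.

\bibitem{KSS}
J. Kahn, M. Saks and D. Sturtevant, {\em A topological approach to evasiveness}, Combinatorica 4 (1984), 297--306.

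\bibitem{RV}
R. L. Rivest and J. Vuillemin, {\em On recognizing graph properties from adjacency matrices}, Theoret. Comput. Sci. 3 (1976), 371--384.

\bibitem{Ro}
A. L. Rosenberg, {\em On the time required to recognize properties of graphs: a problem}, SIGACT News 5 (1973), 15--16.

\bibitem{So}
R. I. Soare, {\em Recursively Enumerable Sets and Degrees}, Springer, Berlin, 1987.

\end{thebibliography}

\end{document}
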